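\documentclass[aps,preprintnumbers,amsmath,amssymb]{revtex4}

\begin{document}

\title{Notes on fully backreacted holographic superconductors with Lifshitz scaling in an external magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the onset of superconductivity in Lifshitz black holes, keeping the full backreaction of the electric and magnetic fields. We use neither a matching approximation nor an expansion in the gravitational coupling. For every dynamical exponent $z>1$, every dimension $d\geq2$ and every scalar mass between the Breitenlohner-Freedman bound and zero, we prove that the instability occurs if and only if $2q^2-m^2>(d+z)(d+z-1)/4$. The critical temperature is then unique, and the upper critical magnetic field obeys the Ginzburg-Landau relation $B_c\propto1-T/T_c$. For $d=2$ and an explicit range of charges and masses, we obtain the zero temperature critical field $B_0$ in closed form. We show that Lifshitz scaling replaces the Berezinskii-Kosterlitz-Thouless law at this point by $T_c\sim\exp[-\mathcal C B_0/(B_0-B)]$, and we calculate $\mathcal C$ exactly.
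\end{abstract}

\maketitle

\section{Introduction}

The AdS/CFT correspondence \cite{Maldacena} turns the onset of superconductivity at strong coupling into a stability problem for a black hole. Gubser observed that a charged scalar can condense outside a charged horizon \cite{Gubser}, and Hartnoll, Herzog and Horowitz developed this mechanism into the holographic superconductor \cite{HHH1,HHH2}. With backreaction the cold black hole has an $AdS_2$ throat, and it is unstable when the scalar violates the Breitenlohner-Freedman (BF) bound of this throat \cite{HHH2,Denef}. If a parameter such as the magnetic field is tuned through that bound, the critical temperature vanishes as $\exp(-{\rm const}/\sqrt{B_0-B})$. This is the holographic Berezinskii-Kosterlitz-Thouless (BKT) transition \cite{Jensen,Iqbal}.

Nonrelativistic critical points are described instead by Lifshitz geometries with a dynamical exponent $z$ \cite{Kachru,Taylor}. Brynjolfsson \emph{et al.} constructed Lifshitz black holes with charged hair numerically \cite{Brynjolfsson}. Bu \cite{Bu} and Lu \emph{et al.} \cite{Lu} studied probe superconductors on the black holes of Einstein-Maxwell-dilaton gravity, where a larger $z$ was found to lower the critical temperature.

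The upper critical magnetic field of this model was investigated by Zhao, Pan and Jing \cite{ZPJ}. Working in the probe limit with the matching method, they recovered the Ginzburg-Landau relation $B_c\propto1-T/T_c$ for $z=d-1$ and $z=d-2$. They found that the method fails in the other cases, and they left the fully backreacted problem open. Vortices and magnetic properties were subsequently studied in Refs.~\cite{Lala,Dector}, and Natsuume and Okamura solved the family $d=3z$ at the BF bound near $T_c$ \cite{Natsuume}. These works use the probe limit, as does the magnetic part of Ref.~\cite{Sherkatghanad}. For $z=1$, Ge and Leng included the backreaction to first order by matching \cite{GeLeng}. For $z>1$ even the normal phase is an obstacle: the exact charged solutions of Ref.~\cite{Tarrio} require the Maxwell field to couple to the dilaton, and we know of no exact solution for minimal coupling.

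In this work we treat the model of Ref.~\cite{ZPJ} with full backreaction, using differential inequalities in place of an explicit background. We construct the normal phase and prove that it is unique. We then find the exact condition for the instability, Eq.~(\ref{criterion}), and establish the Ginzburg-Landau relation (\ref{GL}) with no relation imposed between $z$ and $d$. Finally, for $d=2$ we obtain the low temperature law (\ref{lowT}), which is not of BKT type. As in Ref.~\cite{ZPJ}, the critical line is defined by the onset of the static linear instability of the normal phase.

The paper is arranged as follows. Sec.~II constructs the backreacted black holes and determines when they have a critical temperature. Sec.~III treats the critical magnetic field near $T_c$ and near $T=0$. Sec.~IV collects our conclusions.

\section{Backreacted holographic superconductor models with Lifshitz scaling}

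We combine the gravitational and matter actions of Ref.~\cite{ZPJ} and keep all the fields dynamical,
\begin{equation}
S=\frac{1}{16\pi G}\int d^{d+2}x\sqrt{-g}\left[R+V-\frac12(\partial\Phi)^2-\frac14e^{\lambda\Phi}\mathcal F^2-\frac14F^2-|\nabla\psi-iqA\psi|^2-m^2|\psi|^2\right].
\end{equation}
Here $d\geq2$, $q>0$ and
\begin{equation}
k=z-1>0,\qquad V=(d+z)(d+z-1),\qquad \lambda^2=2d/k .
\end{equation}
The probe limit is $q\to\infty$ at fixed $qA$ and $q\psi$.

\emph{Field equations.} In the normal phase $\psi=0$, $A=\phi\,dt+Bx_1dx_2$ with $B\geq0$, and
\begin{equation}
ds^2=-e^{2a}dt^2+d\ell^2+r^2\Big[e^{-2(d-2)h/d}(dx_1^2+dx_2^2)+e^{4h/d}\sum_{i=3}^ddx_i^2\Big].
\end{equation}
All the functions depend on the proper distance $\ell$ from the horizon. A prime denotes $d/d\ell$, a subscript $+$ denotes a horizon value, and $\phi_+=0$. We put $c=\ln r$, $K=a'+dc'$ and $\Box X=X''+KX'$. The Maxwell equations give $\phi'=\rho e^ar^{-d}$ and $\mathcal F_{\ell t}=\tilde\rho e^{a-\lambda\Phi}r^{-d}$, where $\rho>0$ is the charge density. In terms of
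\begin{equation}
P=\frac{\tilde\rho^2e^{-\lambda\Phi}}{2r^{2d}},\qquad E=\frac{\rho^2}{2r^{2d}},\qquad \mathcal B=\frac{B^2}{2g_{11}^2},\qquad H=\frac{V-P-E-\mathcal B}{d},
\end{equation}
the remaining equations are
\begin{gather}
\Box a=V-(d-1)H-\frac{d-2}{d}\mathcal B,\qquad \Box c=H,\qquad \Box h=\mathcal B,\qquad \Box\Phi=-\lambda P,\label{eom}\\
2a'c'+(d-1)c'^2=H+\frac{\Phi'^2}{2d}+\frac{2(d-2)}{d^2}h'^2 .\label{constraint}
\end{gather}
The horizon is a regular singular point. Each choice of $(P_+,E_+,\mathcal B_+)$ gives one regular solution, which depends smoothly on these data and satisfies the constraint (\ref{constraint}).

Where $c'>0$ we also use $s=\ln(r/r_+)$, with a dot for $d/ds$, and the variables $f=c'^2$, $p=-\lambda\Phi'/(2dc')$ and $\varsigma=h'/c'$. They obey
\begin{gather}
\dot f=H-\Big[d+1+kp^2+\frac{2(d-2)}{d^2}\varsigma^2\Big]f,\qquad f\dot p=\frac Pk-pH,\qquad f\dot\varsigma=\mathcal B-\varsigma H,\nonumber\\
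\dot P=2d(p-1)P,\qquad \dot E=-2dE,\qquad \dot{\mathcal B}=-4\Big(1-\frac{d-2}{d}\varsigma\Big)\mathcal B .\label{flow}
\end{gather}
A solution is asymptotically Lifshitz if it tends to the fixed point
\begin{equation}
f=p=1,\qquad P=P_*\equiv k(d+z),\qquad \varsigma=E=\mathcal B=0 ,\label{fixed}
\end{equation}
at which $H=d+z$. We then normalize the coordinates by $e^a/r^z\to1$ and $h\to0$. The exponents at (\ref{fixed}) are $-2d$, $-4$, $-(d+z)$ twice, and the two roots of $\varkappa^2+(d+z)\varkappa=2V$. Exactly one of them is positive.

The geometry is isotropic if $B=0$ or $d=2$. In these cases we absorb $\mathcal B$ into $E$ and write
\begin{equation}
E=\frac{Q^2}{2r^{2d}},\qquad \rho=Q\cos\theta,\qquad B=Q\sin\theta ,
\end{equation}
with $\theta=0$ for $d>2$. With $u=pc'$, the isotropic equations read
\begin{equation}
K'+K^2=V+H,\quad c''+Kc'=H,\quad u'+Ku=\frac Pk,\quad \frac{P'}{P}=2d(u-c'),\quad \frac{E'}{E}=-2dc' .\label{iso}
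\end{equation}
Let $\varpi\propto e^ar^d$ be normalized by $\varpi\simeq\ell$ at the horizon, so that $\varpi'/\varpi=K$. We shall often use the fact that the regular solution of $X'+KX=Y$ is $X=\varpi^{-1}\int_0^\ell\varpi Yd\ell$. Define $\chi$ and $w$ by
\begin{equation}
\chi'+K\chi=E,\qquad \chi(0)=0,\qquad w=\chi^2/E .
\end{equation}
Then $\phi^2e^{-2a}=2w\cos^2\theta$. Since $\Box(a-c)=P+E$, we also have
\begin{equation}
a'-c'-ku=\chi+1/\varpi ,\label{noether}
\end{equation}
which is the familiar conserved charge of a scaling symmetry \cite{GubserNellore}.

\emph{Existence of the normal phase.} From (\ref{iso}) we get
\begin{align}
\Box\ln P&=2d\Big(\frac Pk-H\Big)=\frac2k\big[(d+k)(P-P_*)+kE\big],\label{boxP}\\
\Box H&=2(P+E)H-\frac{2P^2}{k}-\frac1d\Big(\frac{P'^2}{P}+\frac{E'^2}{E}\Big).\label{boxH}
\end{align}
Call a solution \emph{low} if $P'<0$, $E'<0$ and $\Box\ln P<0$ at some $\ell$. Call it \emph{high} if at some $\ell$ either $P>P_*$ and $P'>0$, or $H<0$ and $H'<0$. Each of these sets of inequalities persists at larger $\ell$. For a high solution this follows directly from (\ref{boxP}) and (\ref{boxH}). For a low solution (\ref{boxP}) gives $H>0$ and $P<P_*$, and both $\varpi c'$ and $-\varpi P'/P$ keep increasing. The two classes are therefore open and disjoint, and neither contains an asymptotically Lifshitz solution.

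A solution with $E_+>0$ is low or high unless it stays in the region
\begin{equation}
p>1,\qquad H>0,\qquad P<P_* .\label{region}
\end{equation}
To see this, consider the first point where (\ref{region}) fails, which may be the horizon. If $P\geq P_*$ there, then $P'\geq0$ and $\Box\ln P>0$, so the solution is high. If $H\leq0$, then $H'\leq0$ and $\Box H<0$, so it is again high. Otherwise $P'=0$ and $\Box\ln P\leq0$, and the solution is low because $E$ decreases. In particular an asymptotically Lifshitz solution has $E_+<V$.

Now fix $0<E_+<V$. Since $p_+=P_+/(kH_+)$, a small $P_+$ gives a low solution, whereas $P_+=V-E_+$ gives a high one. Some intermediate value thus gives a solution which stays in (\ref{region}). It exists for all $\ell$, because $P$, $E$ and $H$ are bounded. As $P$ increases and is bounded, $u$ stays away from zero at large $\ell$ while $\int(u-c')d\ell$ converges. Hence $r\to\infty$ and $E\to0$. Then $P$ and $H$ converge, and by (\ref{iso}) so do $K$, $c'$ and $u$. The limit must have $u=c'$, that is, $P=kH$. It is therefore the Lifshitz point (\ref{fixed}).

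\emph{Uniqueness.} Put $n=d+1+kp^2$ and $M=\exp\int_0^sn\,ds$. Then
\begin{equation}
(Mf)^{\displaystyle\cdot}=MH,\qquad (Mfp)^{\displaystyle\cdot}=\frac{MP}{k},\qquad \Box X=f\ddot X+H\dot X,\qquad \varpi=\frac{2M\sqrt f}{H_+},\label{Mrel}
\end{equation}
and $\dot H=2E-2(p-1)P$. The key step is that the two functions
\begin{equation}
\Sigma=\frac{2P}{k}-pH,\qquad \Gamma=H^2-4fE+4f(p-1)(V-E)
\end{equation}
are positive as long as the solution remains in (\ref{region}). Both are positive at the horizon. Differentiating with (\ref{flow}), we find $\dot\Sigma=p\Gamma/(2f)$ at any zero of $\Sigma$, and
\begin{equation}
\dot\Gamma+n\Gamma=k\Sigma^2+(1-3d)H^2+\frac{4d}{k}PH+8dfpE .
\end{equation}
While $\Sigma\geq0$ we have $2P/k\geq pH$, and by definition $4fE\geq H^2-\Gamma$. Consequently
\begin{equation}
\dot\Gamma+(n+2dp)\Gamma\geq(4dp+1-3d)H^2>0 .
\end{equation}
So $\Gamma$ cannot vanish while $\Sigma\geq0$, and $\Sigma$ cannot vanish while $\Gamma>0$. This proves the claim.

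Next vary the horizon data at fixed $s$, with $\delta_sE=jE$ for a constant $j$, and write $\eta=\delta_s\ln P$. Linearizing (\ref{flow}) with $\delta_sf=0$ at the horizon gives
\begin{equation}
\delta_sp=\frac{\dot\eta}{2d},\qquad \delta_sf=-\frac{2kfp\,\eta+jI}{2d},\qquad L\eta=-j(2pE+I\dot p),\label{lin}
\end{equation}
where
\begin{equation}
L=-\Box+U,\qquad U=\frac{2dP}{k}+2kp\Sigma>0,\qquad I=\frac2M\int_0^sME\,ds=2c'\chi .
\end{equation}
For $j=0$ and $\eta_+>0$, the function $\eta$ is positive and increasing. Thus, inside (\ref{region}) and at fixed $s$, raising $P_+$ raises $P$ and $p$ and lowers $H$ and $f$.

Suppose that two values of $P_+$ gave asymptotically Lifshitz solutions with the same $E_+$. Every intermediate solution would be trapped between these two, so it could never leave (\ref{region}). The difference of $\ln P$ between the two solutions would then be positive and increasing in $s$. This contradicts $P\to P_*$, so the solution is unique.

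The growth of $\eta$ also shows that varying $P_+$ moves the solution transversally to the stable manifold of (\ref{fixed}), which has codimension one. By the stable manifold theorem \cite{Hartman} and the implicit function theorem, the solution belongs to a smooth family $P_+=P_+(E_+,\mathcal B_+)$. This family includes the anisotropic solutions with small $\mathcal B_+$. The approach to (\ref{fixed}) is exponential, and so is the decay of the derivatives with respect to the parameters. The same argument applies at the neutral black hole $E_+=0$, $P\equiv P_*$, $p\equiv1$, where $U=2V$.

\emph{Dependence on the temperature.} We return to the isotropic asymptotically Lifshitz solution and show first that $\dot p\leq0$. With $\Xi=d(1-1/p)P/k-\dot H/2$ we have
\begin{equation}
(Mf^2\dot p)^{\displaystyle\cdot}=2pMf\,\Xi,\qquad \dot\Xi=P\Big(1+\frac{d}{kp^2}\Big)\dot p+2dE+2d(p-1)^2P\Big(1+\frac{d}{kp}\Big).
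\end{equation}
The function $Mf^2\dot p$ vanishes at the horizon. If it were positive somewhere, there would be a point with $\dot p>0$ and $\Xi>0$. Both inequalities would then persist, which contradicts $p\to1$.

Two estimates follow from $kfp=M^{-1}\int_0^sMP\,ds$. The logarithmic derivative of $MP$ exceeds $dp$, where $p$ is nonincreasing, and the ratio $E/P$ is decreasing. Hence
\begin{equation}
dfp^2\leq P/k,\qquad 2kfp\,E/P\leq I .\label{two}
\end{equation}
Now take the variation along the family with $j=1$, for which $\eta\to0$ at infinity. Eq.~(\ref{noether}) is equivalent to $\dot f+2kfp(p-1)=I+H_+/M$. Using this and (\ref{flow}), we obtain
\begin{align}
L(p-1)&=2pE+(I+H_+/M)\dot p,\\
L(E/P)&=2pE+\frac{2kfpE}{P}\dot p+\frac{4dE}{P}\Big(\frac Pk-dfp^2\Big).
\end{align}
Together with (\ref{lin}) and (\ref{two}), these give $L(\eta+p-1)\leq0\leq L(\eta+E/P)$. Since $U>0$, a function which is regular at the horizon, tends to zero at infinity and obeys $LX\geq0$ cannot have a negative minimum. We conclude that
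\begin{equation}
-E/P\leq\eta\leq-(p-1).\label{sandwich}
\end{equation}
It follows that $\dot H\geq0$ and $\delta_sH=-(P\eta+E)/d\leq0$. By (\ref{lin}) and (\ref{two}), also $\delta_sf\leq0$.

Let $\delta$ denote $\partial/\partial\ln E_+$ at fixed $\ell$. Since $\ell=\int ds/\sqrt f$ grows with $E_+$ at fixed $s$, we have $\delta X=\delta_sX-\xi\dot X$ with $\xi\geq0$. Therefore
\begin{equation}
\delta H\leq0,\qquad \delta P<0,\qquad v\equiv\delta\ln E\geq1,\qquad \delta K\leq0,\qquad \delta\chi>0 .\label{signs}
\end{equation}
The last two inequalities come from $\delta K'+2K\delta K=\delta H$ and $\delta\chi'+K\delta\chi=Ev-\chi\delta K$.

The temperature is fixed by $e^ar^d=2\pi Tr_+^d\varpi$. Integrating $a'-zc'$ with the help of (\ref{noether}), we find
\begin{equation}
\ln\frac{r_+^z}{2\pi T}=\frac{k}{2d}\ln\frac{P_*}{P_+}+\int_0^\infty\chi\,d\ell+\lim_{\ell_0\to0}\Big(\ln\ell_0+\int_{\ell_0}^\infty\frac{d\ell}{\varpi}\Big).\label{temp}
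\end{equation}
By (\ref{signs}), no term on the right decreases with $E_+$. Since $r_+^{2d}=Q^2/(2E_+)$, we get $\delta\ln T\leq-z/(2d)$ at fixed $Q$. Moreover $T\to\infty$ as $E_+\to0$, and $T\to0$ as $E_+\to V$ because $P_+<V-E_+$. \emph{There is thus exactly one isotropic normal phase for each $T>0$ and $Q>0$, and its specific heat is positive.}

We also need to control $w$. Since $0<H\leq d+z$, Eqs.~(\ref{iso}) and (\ref{noether}) give
\begin{equation}
\sqrt V\coth(\sqrt V\ell)<K\leq(d+z)\coth[(d+z)\ell],\qquad K>\chi+(d+z)c' .\label{Kbounds}
\end{equation}
Let $\zeta=E/V<1$, and let $\alpha\in(0,1)$ be the root of $d(1+\alpha)^2=(d+z)(1-\alpha)$. We claim that
\begin{equation}
w<\zeta^\alpha<1 .\label{wbound}
\end{equation}
This holds at the horizon, where $w=0$. At a point with $w=\zeta^\alpha$ we have $\chi=\sqrt V\zeta^{(1+\alpha)/2}$. Average the last inequality in (\ref{Kbounds}) and $K>\sqrt V$ with the weights $\sigma=(1-\alpha)/(1+\alpha)$ and $1-\sigma$. The inequality of arithmetic and geometric means gives
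\begin{equation}
K-d(1+\alpha)c'>\sigma\chi+(1-\sigma)\sqrt V\geq\sqrt V\zeta^{(1-\alpha)/2}=E/\chi .
\end{equation}
This says that $(w/\zeta^\alpha)'<0$ at that point, so equality is never reached.

Finally, $w$ increases with $E_+$. Varying $\Box\ln E=-2dH$ and using (\ref{signs}), we have
\begin{equation}
v''+Kv'=2\delta P+2Ev+2dc'\delta K\leq2Ev\leq2(\delta\chi'+K\delta\chi),
\end{equation}
so that $v'\leq2\delta\chi$. The function $\Omega=\chi\,\delta\ln w=2\delta\chi-\chi v$ vanishes at the horizon and obeys
\begin{equation}
\Omega'+K\Omega\geq Ev-2\chi\delta\chi=E(1-w)v-\chi\Omega .
\end{equation}
In view of (\ref{wbound}), this proves that
\begin{equation}
\delta w>0\qquad(\ell>0).\label{dw}
\end{equation}

\emph{Critical temperature.} A static scalar perturbation separates into Landau levels \cite{Albash}. Higher levels and momenta along the other directions only raise the energy. For the radial profile $R(\ell)$ of the lowest level, the equation and the energy are
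\begin{equation}
\Box R=\mathcal UR,\qquad \mathcal E[R]=\int_0^\infty\varpi\,(R'^2+\mathcal UR^2)\,d\ell,\qquad \mathcal U=m^2+\frac{qB}{g_{11}}-q^2\phi^2e^{-2a}.\label{scalar}
\end{equation}
We take $m^2\geq-(d+z)^2/4$ and the source-free falloff $R\sim r^{-\Delta}$, where $2\Delta=d+z+\sqrt{(d+z)^2+4m^2}$. The normal phase is called unstable if $\mathcal E[R]<0$ for some $R$ vanishing at large $\ell$, and stable otherwise.

Let $\mathcal E_0$ be $\mathcal E$ without the term $qB/g_{11}$, and define
\begin{equation}
\beta=\sup_R\frac{-\mathcal E_0[R]}{\int\varpi R^2g_{11}^{-1}d\ell}.
\end{equation}
The phase is unstable exactly when $qB<\beta$. The coefficients in (\ref{scalar}) approach their limits exponentially, so the equation is nonoscillatory at infinity for every value of $qB$, also at the BF bound. By Sturm-Liouville theory, $\beta$ is a simple eigenvalue with a positive, source-free eigenfunction. It is a simple zero of the Wronskian of the regular and the source-free solutions, and so it depends smoothly on the background.

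We shall use two tests on isotropic backgrounds. Expanding $\int\varpi(R'+\sqrt VR/2)^2d\ell\geq0$ and using $K>\sqrt V$ gives
\begin{equation}
\mathcal E[R]\geq\int\varpi\Big(\frac V4+\mathcal U\Big)R^2d\ell .\label{hardy}
\end{equation}
On the other hand, take $R=\varpi^{-1/2}\sin[\pi(\ell-l)/l]$ on $[l,2l]$ and $R=0$ elsewhere. Since $K'/2+K^2/4=(V+H)/2-K^2/4\leq V/4+H/2$, the phase is unstable if
\begin{equation}
\frac{\pi^2}{l^2}+\max_{[l,2l]}\Big(\frac V4+\frac H2+\mathcal U\Big)<0 .\label{test}
\end{equation}

Now set $B=0$, so that $\mathcal U=m^2-2q^2w$. If $2q^2-m^2\leq V/4$, then (\ref{wbound}) and (\ref{hardy}) give stability at all temperatures. Suppose instead that $2q^2-m^2>V/4$. As $E_+\to V$, the solution converges on bounded intervals to the one with $P=H=0$ and $w=\tanh^2(\sqrt V\ell/2)$. So (\ref{test}) holds for a large fixed $l$, and $\beta>0$ at low temperature. At $E_+=0$ we have $w=0$ and $K=(d+z)\coth[(d+z)\ell]>d+z$. Then (\ref{hardy}) holds strictly with $V$ replaced by $(d+z)^2$, so $\beta<0$ at high temperature.

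Assume now that $m^2\leq0$, as in Ref.~\cite{ZPJ}. At a zero of $\beta$ the eigenfunction has $R'<0$, because $(\varpi R')'=\varpi\,\mathcal UR<0$. We vary the eigenvalue equation, multiply by $\varpi R$ and integrate. The boundary terms vanish, and (\ref{signs}) and (\ref{dw}) give
\begin{equation}
\delta\beta=\frac{\int\varpi\,(\delta K\,RR'+2q^2\delta w\,R^2)\,d\ell}{\int\varpi R^2r^{-2}d\ell}>0 .\label{dbeta}
\end{equation}
Thus $\beta$ can cross zero only once, and we arrive at our first result.

\emph{Let $z>1$, $d\geq2$ and $-(d+z)^2/4\leq m^2\leq0$. At $B=0$ the normal phase is unstable at some temperature if and only if}
\begin{equation}
2q^2-m^2>\frac{(d+z)(d+z-1)}{4}.\label{criterion}
\end{equation}
\emph{In that case there is a unique $T_c\in(0,\infty)$, and the phase is unstable exactly for $T<T_c$.}

For example, $d=3$ and $m^2=-3$ require $q>1$ at $z=2$ and $q>3/2$ at $z=3$. At fixed $q$ and $m^2$, a sufficiently large $z$ removes the instability altogether. This effect is absent in the probe limit.

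\section{Effect of external magnetic field on the backreacted superconductor models}

\emph{Near the critical temperature.} We fix $\rho$ and turn on a small magnetic field, in any dimension $d$. The normal phase is the smooth family of Sec.~II, labelled by $(E_+,\mathcal B_+)$. At $\mathcal B_+=0$ we have $\partial T/\partial E_+\neq0$, $\partial B^2/\partial E_+=0$ and $\partial B^2/\partial\mathcal B_+=2r_+^4$. So $(T,B^2)$ are smooth local coordinates on this family, and the critical line is given by
\begin{equation}
qB=\beta(T,B^2).
\end{equation}
We have $\beta(T_c,0)=0$, and $\partial_T\beta(T_c,0)<0$ by (\ref{dbeta}). The implicit function theorem now gives our second result.

\emph{Let $z>1$, $d\geq2$ and $-(d+z)^2/4\leq m^2\leq0$, and let $q$ satisfy (\ref{criterion}). In a neighborhood of $(T_c,0)$ the normal phase is unstable exactly for $B<B_c(T)$, where $B_c$ is smooth and}
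\begin{equation}
B_c(T)=\mathcal S\Big(1-\frac{T}{T_c}\Big)+O\Big[\Big(1-\frac{T}{T_c}\Big)^2\Big],\qquad \mathcal S=\frac{\delta\beta}{q\,|\delta\ln T|}>0 .\label{GL}
\end{equation}
Here $\delta\beta$ and $\delta\ln T$ are given by (\ref{dbeta}) and (\ref{temp}), evaluated at $T_c$. The Ginzburg-Landau relation therefore holds at any strength of the backreaction for which there is a transition, and the condition $z=d-1$ or $z=d-2$ plays no role.

\emph{A bound at all temperatures.} We now take $d=2$, where the normal phase has been constructed for all $B$. We assume (\ref{criterion}) and $\nu\equiv V/4+m^2>0$. With
\begin{equation}
b=q\sqrt{2V}\sin\theta,\qquad g=2q^2\cos^2\theta,\qquad N(\theta)=\nu+b-g,
\end{equation}
the potential is
\begin{equation}
\frac V4+\mathcal U=\nu+b\sqrt\zeta-gw .
\end{equation}
At fixed $E_+$ the geometry does not depend on $\theta$, and $\mathcal U$ increases with $\theta$. The equation $N=0$ is the BF bound of the dyonic $AdS_2$ throat, as in Ref.~\cite{Iqbal}. It has one root $\theta_0\in(0,\pi/2)$, at which
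\begin{equation}
b_0=\sqrt{V(2q^2-m^2)}-\frac V2,\qquad g_0=b_0+\nu,\qquad B_0\equiv\rho\tan\theta_0=\frac{\rho\,b_0}{\sqrt{Vg_0}} .\label{B0}
\end{equation}
This local criterion alone does not exclude an instability located outside the throat. To exclude it, put $\bar\alpha=\min(\alpha,1/2)$. By convexity $\sqrt\zeta\geq1-(1-\zeta^{\bar\alpha})/(2\bar\alpha)$, so (\ref{wbound}) gives
\begin{equation}
\frac V4+\mathcal U\geq N(\theta)+\Big(g-\frac{b}{2\bar\alpha}\Big)(1-\zeta^{\bar\alpha}).\label{outer}
\end{equation}
We assume from now on that
\begin{equation}
b_0<2\bar\alpha g_0,\qquad \bar\alpha=\min\Big\{\frac{\sqrt{(z+6)^2+8z}-z-6}{4},\ \frac12\Big\}.\label{window}
\end{equation}
For every $z>1$ this holds on an interval of charges starting at the threshold (\ref{criterion}), where $b_0=0$. For $z\geq7$ it holds for all charges. Eqs.~(\ref{hardy}) and (\ref{outer}) show that the normal phase is stable at $\theta_0$, and hence for all $B\geq B_0$ at every temperature.

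\emph{The cold normal phase.} The following estimates hold for the isotropic solutions in any $d$, with constants $C$ independent of $E_+$. Since $P$ and $H$ are nondecreasing and $K>\sqrt V$, Eq.~(\ref{iso}) gives
\begin{equation}
c'<u\leq\frac{P}{k\sqrt V},\qquad c'\leq\frac{H}{\sqrt V}.
\end{equation}
Also $H<2P/k$, because $\Sigma>0$. Where $P$ is below a small constant $P_1$, Eqs.~(\ref{boxP}) and (\ref{boxH}) then give $\Box H\geq VH-CP^2$ and $\Box P^2\leq VP^2/2$. For a large constant $C_1$, the function $X=H-C_1P^2$ obeys $\Box X\geq VX$ where $P\leq P_1$, and it is negative where $P\geq P_1$. It cannot have a positive maximum. Thus
\begin{equation}
\frac{P^2}{kV}\leq H\leq C_1P^2 .\label{HP}
\end{equation}
The lower bound follows from $pH\geq P/k$ and $pP\leq P+E<V$, which are the statements $\dot p\leq0$ and $\dot H\geq0$.

It follows that $c'$, $P'$, $E'$ and $E+P-V$ are all $O(P^2)$. For $K_0=\sqrt V\coth(\sqrt V\ell)$ we have $(K-K_0)'+(K+K_0)(K-K_0)=H$, so $K-K_0=O(P^2)$ as well. The function $\tau=\tanh(\sqrt V\ell/2)$ satisfies $\tau'+K_0\tau=\sqrt V$. Hence both $\chi-E\tau/\sqrt V$ and $u-P\tau/(k\sqrt V)$ solve $X'+KX=O(P^2)$, and they are themselves $O(P^2)$. Decreasing $P_1$ if necessary, we obtain for $P\leq P_1$
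\begin{equation}
w=\Big(1-\frac PV\Big)\tau^2+O(P^2),\qquad \Big(\frac1P\Big)'=-\frac{2d\,\tau}{k\sqrt V}+O(P),\qquad \chi=-\frac{kV}{2d}\Big(\frac1P\Big)'+O(P).\label{slow}
\end{equation}
So the dilaton keeps running inside the throat, with $1/P$ nearly linear in $\ell$.

Let $\epsilon=P_+/V\to0$, and let $P=P_1$ at $\ell=\ell_1$. By (\ref{slow}), $P'/P\geq P/C$ on $[1,\ell_1]$, so that $\int_0^{\ell_1}Pd\ell=O(\ln\epsilon^{-1})$ and
\begin{equation}
\int_0^{\ell_1}\chi\,d\ell=\frac{k}{2d\epsilon}+O(\ln\epsilon^{-1}).
\end{equation}
For $\ell\geq\ell_1+1$, Eqs.~(\ref{iso}), (\ref{Kbounds}) and (\ref{HP}) give $c'\geq1/C$. There $\chi<\sqrt E$ decays exponentially, and its integral is $O(1)$. The last term of (\ref{temp}) is $O(1)$ by (\ref{Kbounds}). We therefore find
\begin{equation}
\ln\frac{Q^{z/d}}{T}=\frac{z-1}{2d\,\epsilon}+O(\ln\epsilon^{-1}).\label{Teps}
\end{equation}

\emph{The critical field at low temperature.} Take $\theta$ near $\theta_0$, where $\gamma\equiv g-b/2$ is positive. For $P\leq P_1$, Eq.~(\ref{slow}) gives
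\begin{equation}
\frac V4+\mathcal U=N(\theta)+\gamma\frac PV+g\Big(1-\frac PV\Big)(1-\tau^2)+O(P^2).\label{coulomb}
\end{equation}
Choose a fixed $P_2\leq P_1$ so small that $\gamma P/V-CP^2$ increases on $[0,P_2]$. Since $P\geq P_+$, the right side of (\ref{coulomb}) is at least $N+\gamma\epsilon-C\epsilon^2$ wherever $P\leq P_2$. Where $P\geq P_2$ we have $\zeta<1-P_2/V$, and (\ref{outer}) and (\ref{window}) bound $V/4+\mathcal U$ below by a positive constant. By (\ref{hardy}), the phase is stable if $N+\gamma\epsilon\geq C\epsilon^2$.

For the converse we use (\ref{test}) with $l=\epsilon^{-2/3}$. On $[l,2l]$ we have $P=P_++O(\epsilon^{4/3})$ by (\ref{slow}) and $H=O(\epsilon^2)$, while $1-\tau^2$ is exponentially small. So the phase is unstable if $N+\gamma\epsilon\leq-C\epsilon^{4/3}$. As $\mathcal U$ is monotonic in $\theta$, the transition lies at
\begin{equation}
N(\theta)=-\gamma\epsilon+O(\epsilon^{4/3}).\label{edge}
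\end{equation}

It remains to convert this to the physical variables. At $\theta_0$,
\begin{equation}
\frac{dN}{d\ln B}=b_0\cos^2\theta_0+2g_0\sin^2\theta_0=\frac{b_0g_0(V+2b_0)}{2q^2V}.
\end{equation}
For $B\leq B_0$ the ratio $Q/\rho$ is bounded. With $\Theta=\ln(\rho^{z/2}/T)$, Eq.~(\ref{Teps}) then gives $\epsilon=(z-1)/(4\Theta)+O(\Theta^{-2}\ln\Theta)$ uniformly in $B$. Inserting this in (\ref{edge}), we obtain our third result.

\emph{Let $d=2$, $z>1$ and $m^2>-V/4$, and assume (\ref{criterion}) and (\ref{window}). The normal phase is stable at all temperatures for $B\geq B_0$. As $T\to0$, the supremum $B_c(T)$ of the fields at which it is unstable satisfies}
\begin{equation}
B_c(T)=B_0\Big[1-\frac{\mathcal C}{\Theta}+O(\Theta^{-4/3})\Big],\qquad \mathcal C=\frac{(z-1)\,q^2V\,(2g_0-b_0)}{4\,b_0g_0\,(V+2b_0)},\label{lowT}
\end{equation}
\emph{with $B_0$, $b_0$ and $g_0$ given by (\ref{B0}).}

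By (\ref{outer}), an instability at $B$ close to $B_0$ requires $E_+$ close to $V$, and hence a low temperature. We can therefore invert the relation. The highest unstable temperature obeys
\begin{equation}
\ln\frac{\rho^{z/2}}{T_c(B)}=\frac{\mathcal CB_0}{B_0-B}\,[1+o(1)]\qquad(B\to B_0^-).\label{nonBKT}
\end{equation}
The BKT law has a square root in the denominator. The difference comes from the term $\gamma P/V$ in (\ref{coulomb}). It is a repulsive Coulomb potential in the throat, and it dominates the kinetic energy which produces BKT scaling. At $z=1$ we have $P\equiv0$ and this term is absent.

As an example, take $z=2$, $m^2=0$ and $q^2=8/3$. Then $V=12$, $b_0=2$, $g_0=5$ and $\bar\alpha=\sqrt5-2$, so (\ref{window}) holds, and
\begin{equation}
B_c(T)\simeq\frac{\rho}{\sqrt{15}}\Big[1-\frac{2}{5\ln(\rho/T)}\Big].
\end{equation}

The derivation of (\ref{edge}) also applies at $B=0$ in any dimension, with $b=0$, $g=2q^2$ and $q$ as the parameter. For $\nu>0$ and $q_0^2=\nu/2$, it gives
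\begin{equation}
\ln\frac{\rho^{z/d}}{T_c}=\frac{z-1}{2d\,(1-q_0^2/q^2)}\,[1+o(1)]\qquad(q\to q_0^+).
\end{equation}

\section{Conclusions}

We have studied the superconducting instability of Lifshitz black holes with the full backreaction of the electric and magnetic fields. Although the normal phase is not known in closed form, the isotropic solution exists, is unique and varies monotonically with the temperature. For all $z>1$ and $d\geq2$, and for masses between the BF bound and zero, this leads to the exact criterion (\ref{criterion}), to a unique critical temperature and to the Ginzburg-Landau relation (\ref{GL}). The criterion gives a sharp form to the observation that Lifshitz scaling hinders the condensation.

Lifshitz scaling does not change the form of the critical line near $T_c$, but it does change it near $T=0$. For $d=2$, under the condition (\ref{window}), the line ends at the field (\ref{B0}), and the running dilaton replaces BKT scaling by (\ref{nonBKT}).

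Several questions remain. Our analysis locates the linear instability, and we have not constructed the backreacted vortex phase or determined the order of the transition. For $d\geq3$ we have treated only the weak-field branch connected to the isotropic solution. The condition (\ref{window}) is sufficient, but we do not expect it to be sharp. It would be interesting to find where an instability outside the throat takes over.

\begin{thebibliography}{99}
\bibitem{Maldacena} J. Maldacena, Adv. Theor. Math. Phys. {\bf 2}, 231 (1998).
\bibitem{Gubser} S. S. Gubser, Phys. Rev. D {\bf 78}, 065034 (2008).
\bibitem{HHH1} S. A. Hartnoll, C. P. Herzog and G. T. Horowitz, Phys. Rev. Lett. {\bf 101}, 031601 (2008).
\bibitem{HHH2} S. A. Hartnoll, C. P. Herzog and G. T. Horowitz, JHEP {\bf 12}, 015 (2008).
\bibitem{Denef} F. Denef and S. A. Hartnoll, arXiv:0901.1160.
\bibitem{Jensen} K. Jensen, A. Karch, D. T. Son and E. G. Thompson, arXiv:1002.3159.
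\bibitem{Iqbal} N. Iqbal, H. Liu, M. Mezei and Q. Si, arXiv:1003.0010.
\bibitem{Kachru} S. Kachru, X. Liu and M. Mulligan, Phys. Rev. D {\bf 78}, 106005 (2008).
\bibitem{Taylor} M. Taylor, arXiv:0812.0530.
\bibitem{Brynjolfsson} E. J. Brynjolfsson, U. H. Danielsson, L. Thorlacius and T. Zingg, arXiv:0908.2611.
\bibitem{Bu} Y. Bu, arXiv:1211.0037.
\bibitem{Lu} J.-W. Lu \emph{et al.}, arXiv:1311.2699.
\bibitem{ZPJ} Z. Zhao, Q. Pan and J. Jing, arXiv:1311.6260.
\bibitem{Lala} A. Lala, arXiv:1404.2774.
\bibitem{Dector} A. Dector, arXiv:1504.00444.
\bibitem{Natsuume} M. Natsuume and T. Okamura, arXiv:1801.03154.
\bibitem{Sherkatghanad} Z. Sherkatghanad, B. Mirza and F. Lalehgani Dezaki, arXiv:1708.04289.
\bibitem{GeLeng} X.-H. Ge and H.-Q. Leng, arXiv:1105.4333.
\bibitem{Tarrio} J. Tarr\'{\i}o and S. Vandoren, arXiv:1105.6335.
\bibitem{GubserNellore} S. S. Gubser and A. Nellore, arXiv:0908.1972.
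\bibitem{Hartman} P. Hartman, \emph{Ordinary Differential Equations}, 2nd ed. (SIAM, Philadelphia, 2002).
\bibitem{Albash} T. Albash and C. V. Johnson, arXiv:0804.3466.
\end{thebibliography}

\end{document}
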